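# A short proof of the compactness theorem for locally homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pediconi proved that every locally homogeneous Riemannian space with $|\sec|\le1$ has a unique geometric model, and that the geometric models form a compact set in the pointed $C^{1,\alpha}$ topology. The earlier arguments rest on the solution of Hilbert's fifth problem for local groups. We give short, independent proofs of both theorems from classical tools. The main step is an elementary estimate which forces the invariant tensors of a limit space to be as regular as its metric.

## 1. Introduction

Manifolds are connected, of a fixed dimension $m\ge2$, and not necessarily complete. A Riemannian manifold is *locally homogeneous* if any point can be sent to any other by an isometry between neighbourhoods. Write $B_s=\{x\in\mathbb R^m:|x|<s\}$ and $B=B_\pi$.

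A *geometric model* is a smooth locally homogeneous distance ball of radius $\pi$, with $|\sec|\le1$ and with injectivity radius $\pi$ at its centre. Via the exponential map, it is a metric on $B$ for which the Cartesian coordinates are normal coordinates at $0$. We prove the two main theorems of [P1].

**Theorem A.** *Every smooth locally homogeneous Riemannian manifold with $|\sec|\le1$ is locally isometric to a geometric model, which is unique up to isometry.*

**Theorem B.** *The space of geometric models is compact in the pointed $C^{1,\alpha}$ topology, for every $0<\alpha<1$. That is, let $(B,g_n)$ be geometric models. After passing to a subsequence, there are a geometric model $(M,g)$ with centre $o$, an exhaustion of $M$ by relatively compact open sets $U_n\ni o$, and $C^{2,\alpha}$ embeddings $\phi_n:U_n\to B$ with $\phi_n(o)=0$, such that*

- *$\phi_n^*g_n\to g$ in $C^{1,\alpha}_{\rm loc}$;*
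- *for each $s<\pi$, we have $B_s\subset\phi_n(U_n)$ for all large $n$.*

The difficulty in Theorem A is incompleteness. The difficulty in Theorem B is the smoothness of the limit, since the derivatives of the curvature of $g_n$ can be unbounded.

### Previous proofs

Böhm, Lafuente and Simon [BLS] introduced geometric models for globally homogeneous spaces and treated sequences with $\operatorname{Ric}(g_n)\to0$.

Pediconi [P1] proves Theorem B as follows. He forms a direct limit of Cheeger–Gromov limits of Hochard's conformal completions [Ho]. On this space he constructs a limit exponential map, and then a locally compact local group of isometries. Smoothness follows from his local Myers–Steenrod theorem [P2], which rests on Goldbring's solution of Hilbert's fifth problem for local groups [Go]. He deduces Theorem A from a higher-order version of Theorem B and the density of globally homogeneous spaces among locally homogeneous ones.

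Lebedeva and Nepechiy [LN] later proved that every locally homogeneous $C^0$ Riemannian manifold is smooth. Quoting this shortens the argument above, but their proof uses Goldbring's theorem as well, together with the Lipschitz case of the Hilbert–Smith conjecture. I know of no earlier proof of Theorem B that avoids Hilbert's fifth problem. The recent paper [KP] refers to [P1] for both theorems.

### What is new

The statements are Pediconi's. The new contribution is the proof, which has three parts.

1. **Smoothness.** By iterating a single isometry, we show that the centre can be moved to a nearby point $x$ by an isometry with differential $I+O(|x|)$. It follows that the Ricci tensor is as regular as the metric, and elliptic regularity finishes the proof. The only group in this argument is a closed subgroup of $O(m)$.
2. **The limit.** One explicit conformal factor, $(\pi^2-|x|^2)^{-2}$, makes all models complete with uniformly bounded curvature. A single application of the Cheeger–Gromov theorem then suffices.
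3. **Existence.** The model is written down directly, with no approximation and no use of Theorem B.

No new result of [P1], [P2], [BLS] or [LN] is used.

Several ideas are borrowed. The iteration is modelled on the von Neumann–Cartan proof of the closed subgroup theorem. The passage from Lipschitz to $C^1$ by homogeneity is as in [RSS]. The use of a conformal completion comes from [Ho] and [P1], and the analytic extension of isometries in Section 5 is as in [BLS].

## 2. Background

Besides textbook Riemannian geometry, we use four classical results.

**(T1)** [Si, No, Tr]. A *smooth* locally homogeneous Riemannian manifold is real analytic, and so are its exponential maps. Near each point $p$ there is a smooth local isometric action of a Lie group whose orbit map $a\mapsto a\cdot p$ is a submersion at the identity.

**(T2) Cheeger–Gromov compactness** [GW, Pe]; see [HH] for the pointed form. Let $(M_n,\tilde g_n,p_n)$ be smooth and complete, with uniformly bounded sectional curvature and with $\operatorname{inj}_{p_n}$ bounded away from $0$. After passing to a subsequence, there are a complete $C^{1,\alpha}$ Riemannian manifold $(M,\tilde g,o)$, an exhaustion by relatively compact open sets $U_n\ni o$, and $C^{2,\alpha}$ embeddings $\phi_n:(U_n,o)\to(M_n,p_n)$ with $\phi_n^*\tilde g_n\to\tilde g$ in $C^{1,\alpha}_{\rm loc}$. Moreover, $d(p_n,\phi_n(\cdot))\to d(o,\cdot)$ locally uniformly. For each $L$ and all large $n$, the image of the $(L+1)$-ball about $o$ contains the $L$-ball about $p_n$.

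**(T3) Elliptic regularity** [DK, Lemma 1.2], [GT, Theorems 8.8 and 9.19]. A $C^{1,\alpha}$ metric has harmonic coordinates of class $C^{2,\alpha}$ near each point. If $k\ge1$, $g\in C^{k,\alpha}$, $w\in C^1$, and the distribution $\partial_a(g^{ab}\partial_bw)$ is in $C^{k-1,\alpha}$, then $w\in C^{k+1,\alpha}$. All classes here are local.

**(T4) Rademacher–Stepanov** [Fe, 3.1.9]. A function on an open subset of $\mathbb R^m$ satisfying $w(z)=w(p)+O(|z-p|)$ at every point $p$ is differentiable almost everywhere.

We also record two routine facts about $C^1$ metrics. A *local isometry* of such a metric is a $C^2$ map $f$, defined on an open set, with $f^*g=g$. It need not be injective. It preserves lengths of curves and satisfies the transformation law

$$\partial_i\partial_jf^k=\Gamma_{ij}^l\,\partial_lf^k-(\Gamma_{ab}^k\circ f)\,\partial_if^a\,\partial_jf^b. \tag{1}$$

Thus it commutes with covariant differentiation and parallel transport.

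**Lemma 1.** *Let $g_n\to g$ in $C^1_{\rm loc}(M)$, let $V\subset M$ be open, and let $f_n$ be local isometries of $g_n$. Suppose that on each compact subset of $V$, the maps $f_n$ are eventually defined and take values in a fixed compact set. Then a subsequence converges in $C^2_{\rm loc}(V)$ to a local isometry of $g$.*

*Proof.* The identity $f_n^*g_n=g_n$ bounds the first derivatives, and (1) bounds the second. Arzelà–Ascoli gives $C^1$ subconvergence, which (1) improves to $C^2$. ∎

For a $C^1$ metric, the usual formula $R=\partial\Gamma-\partial\Gamma+\Gamma\Gamma-\Gamma\Gamma$ defines the curvature $R(g)$ as a distribution.

**Lemma 2.** *The following hold for $C^1$ metrics.*

*(a) $R(f^*g)=f^*R(g)$ for every $C^2$ diffeomorphism $f$.*

*(b) Suppose $g_n\to g$ in $C^1_{\rm loc}$, with $R(g_n)\in L^\infty_{\rm loc}$ and $|\sec(g_n)|\le1$ almost everywhere. Then $R(g)\in L^\infty_{\rm loc}$ and $|\sec(g)|\le1$ almost everywhere.*

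*(c) In harmonic coordinates, with $Q_{ij}$ a universal smooth function,*

$$\partial_a(g^{ab}\partial_bg_{ij})=-2\operatorname{Ric}_{ij}+Q_{ij}(g,\partial g). \tag{2}$$

*Proof.* Pair $R(g)$ with a compactly supported $C^1$ tensor density $\psi$. After one integration by parts, $\langle R(g),\psi\rangle$ is continuous under $C^1$ convergence of $g$ and $\psi$.

(a) The identity $\langle R(f^*g),f^*\psi\rangle=\langle R(g),\psi\rangle$ is local and holds for smooth data. Approximate $f$ in $C^2$, and $g,\psi$ in $C^1$.

(b) The tensors $R(g_n)$ are locally uniformly bounded and converge as distributions, so they converge weak-$*$ in $L^\infty_{\rm loc}$. The inequalities $|g_n(R(g_n)(X,Y)Y,X)|\le|X\wedge Y|_{g_n}^2$ therefore pass to the limit.

(c) Put $\Gamma^k=g^{ab}\Gamma^k_{ab}=-\Delta x^k$. For smooth metrics in arbitrary coordinates, (2) holds with $\partial_i(g_{jk}\Gamma^k)+\partial_j(g_{ik}\Gamma^k)$ added on the right [DK]. By approximation, the same identity holds for $C^1$ metrics. In harmonic coordinates $\Gamma^k=0$. ∎

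## 3. Proof of Theorem A

**Existence.** Let $(M,g)$ be the given space. Take a Lie group $G$ as in (T1), with orbit map $q(a)=a\cdot p$ defined on a small neighbourhood $U$ of $e$. Choose an inner product on $T_eG$ such that $dq_e$ maps $\mathfrak m=(\ker dq_e)^\perp$ isometrically onto $T_pM$. Extend it to a left-invariant, hence complete, metric on $G$. Let $b$ be the left-invariant symmetric tensor on $G$ with $b_e=(dq_e)^*g_p$.

By equivariance, $q$ is a Riemannian submersion with $q^*g=b$. The same holds for each translate $q_a=q\circ L_{a^{-1}}:aU\to M$. All these submersions have the horizontal distribution $(\ker b)^\perp$. Hence a geodesic of $G$ that starts horizontally stays horizontal, and the maps $q_a$ send its pieces to geodesics of $M$.

Identify $\mathfrak m$ isometrically with $\mathbb R^m$. Let $E:\mathbb R^m\to G$ be the restriction of the Riemannian exponential map at $e$, and set

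$$\hat g=E^*b.$$

This is a smooth tensor on all of $\mathbb R^m$, and it is Euclidean at $0$. Let $s\in(0,\pi]$ be maximal such that $\hat g$ is positive definite on $B_s$.

Near $x\in B_s$ we have $\hat g=(q_{E(x)}\circ E)^*g$, and $q_{E(x)}\circ E$ sends the radial lines $t\mapsto tv$ to geodesics. So $(B_s,\hat g)$ is everywhere locally isometric to $M$, and the Cartesian coordinates are normal. Since $\sec\le1$, Rauch's theorem gives

$$\hat g_x(w,w)\ge\Big(\frac{\sin|x|}{|x|}\Big)^2|w|^2\qquad(x\in B_s).$$

If $s<\pi$, then by continuity $\hat g$ is positive definite on $\overline{B_s}$, and hence on a larger ball. This contradicts maximality. Thus $s=\pi$, and $(B,\hat g)$ is a geometric model of $M$.

**Uniqueness.** Let $(B,g_1)$ and $(B,g_2)$ be models of $M$. By local homogeneity there is an isometry between neighbourhoods of their centres that fixes $0$. In normal coordinates it is an orthogonal linear map $A$. The analytic tensors $g_1$ and $A^*g_2$ agree near $0$, and hence on $B$. ∎

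## 4. Homogeneity implies smoothness

**Proposition 3.** *Let $(M,g)$ be a $C^{1,\alpha}$ Riemannian manifold with $R(g)\in L^\infty_{\rm loc}$, and let $o\in M$. Suppose that for each $x\in M$ there is a local isometry $f_x$ with $f_x(o)=x$. Suppose also that, for $x$ near $o$, these maps are defined on a common neighbourhood of $o$. Then $g$ is smooth in harmonic coordinates.*

Fix a chart in which $o=0$ and $g(o)=I$, and use it to regard differentials and parallel transports as matrices. Let $D_s$ be the open metric ball of radius $s$ about $o$. Choose $\delta>0$ so that $D_{2\delta}$ is relatively compact in the chart and $f_x$ is defined on $D_\delta$ for all $x$ near $o$.

**Lemma 4.** *The maps $f_x$ can be chosen so that $(df_x)_o=I+O(|x|)$ as $x\to o$.*

*Proof.* Define

$$H=\{dh_o:\ h:D_\delta\to M\text{ is a local isometry with }h(o)=o\}\subset O(m).$$

Lemma 1 gives the following fact.

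> $(*)$ If $h_k$ are local isometries on $D_{\delta_k}$, with $\delta_k\to\delta$ and $h_k(o)\to o$, then every limit point of $(dh_k)_o$ lies in $H$.

In particular, $H$ is closed. The maps $h$ in its definition send $D_\delta$ into itself, so $H$ is closed under products. The inverse of an orthogonal matrix is a limit of its positive powers, so $H$ is a closed subgroup of $O(m)$. Let $\mathfrak h$ be its Lie algebra.

The Christoffel symbols are bounded near $o$. Hence parallel transport along a short piecewise $C^1$ curve $\sigma$ starting at $o$ satisfies

$$P_\sigma=I+O(\operatorname{length}\sigma). \tag{3}$$

Let $c_x$ be the coordinate segment from $o$ to $x$, and put

$$A_x=P_{c_x}^{-1}(df_x)_o\in O(m).$$

Replacing $f_x$ by $f_x\circ h$ multiplies $A_x$ on the right by an arbitrary element of $H$. We may therefore assume that $I$ is a point of $H$ nearest to $A_x$ in the Euclidean norm on matrices. Then

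$$A_x-I\perp\mathfrak h.$$

By $(*)$ and (3), $|A_x-I|=\operatorname{dist}(A_x,H)\to0$ as $x\to o$. By (3), it remains to prove that $|A_x-I|=O(|x|)$.

Suppose not. Then there are points $x_k\to o$ with

$$A_{x_k}=I+\varepsilon_kY_k,\qquad 0<\varepsilon_k\to0,\qquad |x_k|/\varepsilon_k\to0,\qquad Y_k\to Y,$$

where $Y$ is a unit vector orthogonal to $\mathfrak h$. Fix $t>0$. Suppressing $k$, write $x=x_k$, $f=f_x$, $A=A_x$, $c=c_x$, $\ell=\operatorname{length}c$ and $N=\lfloor t/\varepsilon_k\rfloor$. As $k\to\infty$,

$$N\ell\to0\qquad\text{and}\qquad A^N\to e^{tY}.$$

Since $f(D_s)\subset D_{s+\ell}$ for $s\le\delta$, the iterates $f,f^2,\dots,f^N$ are defined on $D_{\delta-N\ell}$. For large $k$ this ball contains $c$. The curves $c,\ f\circ c,\ \dots,\ f^{N-1}\circ c$ join up to form a curve $\sigma$ of length $N\ell$ from $o$ to $f^N(o)$. Local isometries commute with parallel transport, so for $0\le j<N$,

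$$d(f^{j+1})_o=d(f^j)_x\,P_c\,A=P_{f^j\circ c}\;d(f^j)_o\,A.$$

By induction and (3),

$$d(f^N)_o=P_\sigma A^N\longrightarrow e^{tY}.$$

Also $f^N(o)\to o$, so $(*)$ gives $e^{tY}\in H$. This holds for every $t>0$, so $Y\in\mathfrak h$, a contradiction. ∎

Call an everywhere defined tensor field *invariant* if every local isometry preserves it. No regularity is assumed.

**Lemma 5.** *Let $k\ge1$. In any $C^2$ chart in which $g$ is $C^k$, every invariant tensor field is $C^k$.*

*Proof.* Let $T$ be invariant. Lemma 4 gives

$$T(x)=(df_x)_o\cdot T(o)=T(o)+O(|x|).$$

Transporting this estimate by the $C^2$ local diffeomorphism $f_p$ gives $T(z)=T(p)+O(|z-p|)$ at every $p\in M$. In particular, every invariant tensor field is continuous.

By (T4), $T$ is differentiable at some point. Transporting again, it is differentiable at every point. Thus $\nabla T$ is defined everywhere, and it is invariant by (1). In coordinates,

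$$\partial T=\nabla T-\Gamma*T,$$

where $\Gamma*T$ is bilinear and $\Gamma\in C^{k-1}$. If all invariant tensor fields are $C^j$ for some $0\le j<k$, this formula shows that they are all $C^{j+1}$. The lemma follows by induction. ∎

*Proof of Proposition 3.* Call $p$ a Lebesgue point of $\operatorname{Ric}$, with value $S$, if the mean of $|\operatorname{Ric}-S|$ over small coordinate balls about $p$ tends to $0$. Almost every point is a Lebesgue point.

By Lemma 2(a), each local isometry preserves $\operatorname{Ric}$ almost everywhere. Being a local $C^1$ diffeomorphism, it preserves Lebesgue points and their values. So every point is a Lebesgue point, and the values form an invariant tensor field representing $\operatorname{Ric}$.

Now work in a harmonic chart, where $g\in C^{1,\alpha}$. Suppose $g\in C^{k,\alpha}$ for some $k\ge1$. By Lemma 5, $\operatorname{Ric}\in C^k$, so the right side of (2) is in $C^{k-1,\alpha}$. By (T3), $g\in C^{k+1,\alpha}$. Hence $g$ is smooth. ∎

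## 5. Proof of Theorem B

### Step 1. Make the models complete

On $B$ put

$$r=|x|,\qquad u=\pi^2-r^2,\qquad \tilde g_n=u^{-2}g_n.$$

By the Gauss lemma, $g_n\ge dr^2$, with equality on radial vectors. Hence the rays from $0$ minimize $\tilde g_n$-length, and

$$d_{\tilde g_n}(0,x)=\int_0^{|x|}\frac{ds}{\pi^2-s^2}=\frac1\pi\operatorname{artanh}\frac{|x|}{\pi}. \tag{4}$$

So $\tilde g_n$ is complete and has infinite injectivity radius at $0$.

In the rest of this step, unmarked Hessians and norms refer to $g_n$. Hessian comparison along the rays gives

$$\cot r\,(g_n-dr^2)\le\operatorname{Hess}r\le\coth r\,(g_n-dr^2).$$

We have $\operatorname{Hess}u=-2\,dr^2-2r\operatorname{Hess}r$, and the functions $r\coth r$ and $(\pi^2-r^2)\,r\cot r$ are bounded on $(0,\pi)$. Therefore

$$u+|du|+u\,|\operatorname{Hess}u|\le C(m). \tag{5}$$

For a plane $\Pi$, the standard conformal change formulas read

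$$\sec_{\tilde g_n}(\Pi)=u^2\sec_{g_n}(\Pi)+u\operatorname{tr}_\Pi\operatorname{Hess}u-|du|^2,$$

$$\operatorname{Hess}_{\tilde g_n}u=\operatorname{Hess}u+u^{-1}\big(2\,du\otimes du-|du|^2g_n\big).$$

On covariant $k$-tensors, $|\cdot|_{\tilde g_n}=u^k|\cdot|$. So (5) bounds $|\sec_{\tilde g_n}|$, $|du|_{\tilde g_n}$ and $|\operatorname{Hess}_{\tilde g_n}u|_{\tilde g_n}$ on all of $B$, uniformly in $n$.

### Step 2. Take the limit

Apply (T2) to $(B,\tilde g_n,0)$, obtaining $(M,\tilde g,o)$ and embeddings $\phi_n$. By (4),

$$|\phi_n|\longrightarrow\rho:=\pi\tanh\big(\pi\,d_{\tilde g}(o,\cdot)\big)$$

locally uniformly. The function $\rho:M\to[0,\pi)$ is proper and vanishes only at $o$. By (T2) and (4), for each $s<\pi$ there is a compact set $K_s\subset M$ with

$$B_s\subset\phi_n(K_s)\quad\text{for all large }n. \tag{6}$$

The Christoffel symbols of $\phi_n^*\tilde g_n$ are locally uniformly bounded. By Step 1, the functions $u\circ\phi_n$ are therefore bounded in $C^2_{\rm loc}$, so they converge to $\pi^2-\rho^2$ in $C^{1,\alpha}_{\rm loc}$. Consequently

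$$\phi_n^*g_n=(u\circ\phi_n)^2\,\phi_n^*\tilde g_n\longrightarrow g:=(\pi^2-\rho^2)^2\,\tilde g\qquad\text{in }C^{1,\alpha}_{\rm loc}. \tag{7}$$

It also follows that $|\phi_n|\to\rho$ in $C^1_{\rm loc}(M\setminus\{o\})$, so $|\nabla\rho|_g=1$ there. By Lemma 2(a) and (b), $R(g)\in L^\infty_{\rm loc}$ and $|\sec(g)|\le1$ almost everywhere.

In view of (6) and (7), it remains to show that $(M,g)$ is a geometric model with centre $o$.

### Step 3. The limit is locally homogeneous and smooth

Fix $x\in M$ and put $x_n=\phi_n(x)$. Choose a germ $h_n$ of a $g_n$-isometry with $h_n(0)=x_n$. The function $r:B\to[0,\pi)$ is proper and $1$-Lipschitz for $g_n$, so geodesics from $x_n$ exist for all lengths less than $\pi-|x_n|$. Hence

$$F_n(y)=\exp^{g_n}_{x_n}\big((dh_n)_0\,y\big)$$

is defined on $B_{\pi-|x_n|}$ and satisfies $|F_n(y)|\le|x_n|+|y|$. By (T1), $F_n$ and $g_n$ are analytic. Since $F_n=h_n$ near $0$, we get $F_n^*g_n=g_n$ on this whole ball.

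The maps $\phi_n^{-1}\circ F_n\circ\phi_n$ are local isometries of $\phi_n^*g_n$ that send $o$ to $x$. By (6) and the bound on $|F_n|$, they satisfy the hypothesis of Lemma 1 on $V_x=\{\rho<\pi-\rho(x)\}$. We obtain a local isometry $f_x:V_x\to M$ of $g$ with $f_x(o)=x$. When $\rho(x)<\pi/2$, its domain contains the fixed neighbourhood $\{\rho<\pi/2\}$ of $o$.

By Proposition 3, $g$ is smooth in harmonic coordinates. The transition maps between harmonic charts consist of harmonic functions of a smooth metric, so these charts form a smooth atlas. Give $M$ this atlas. It is $C^{2,\alpha}$-compatible with the old one, so the $\phi_n$ remain $C^{2,\alpha}$ embeddings and (7) still holds. The maps $f_x$ are now smooth by (1). Thus $(M,g)$ is smooth and locally homogeneous, with $|\sec(g)|\le1$ everywhere.

### Step 4. The limit is a ball with injectivity radius $\pi$

By Peano's theorem, each $x\ne o$ lies on a maximal integral curve $\gamma$ of the continuous unit vector field $\nabla\rho$. Parametrize it so that $\rho(\gamma(t))=t$. Since $\rho$ is proper, $\gamma$ is defined on $(0,\pi)$ and tends to $o$ as $t\to0$. It has unit speed and $\rho$ is $1$-Lipschitz, so $\gamma$ is a minimizing geodesic $[0,\pi)\to M$ starting at $o$.

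Taking $x$ in a small normal ball about $o$, we see that every unit speed geodesic from $o$ arises in this way. So $\exp_o$ is defined on the open ball of radius $\pi$ and maps it onto $M$, and all radial geodesics minimize on $[0,\pi)$.

A geodesic that minimizes beyond a point has no conjugate point there and is the only minimizing geodesic to that point. Hence $\exp_o$ is a diffeomorphism from this ball onto $M$. Thus $(M,g)$ is a geometric model with centre $o$, and Theorem B is proved. ∎
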